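\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R_n}

\title[Kloosterman polynomials and sums modulo 32]{A Short Proof of the Hollmann--Xiang
Conjectures via Kloosterman Sums Modulo 32}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\T_1$ be the set of elements of absolute trace one in $\F_{2^n}$, and let
$u=\sum_{i<n}u_i2^i$ have even binary weight. Hollmann and Xiang conjectured, and Li recently
proved, that
\[
 t\longmapsto t+\sum_i u_it^{-2^i}
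\]
permutes $\T_1$ exactly for $u=0,3,6,10$. We give a short, self-contained proof. The
permutation property makes two Kloosterman sums equal, and reducing this equality modulo $32$
gives a single congruence for the $2$-adic lift of the trace. The classification follows from
this congruence, with no enumeration of binary carries, no quartic moment, and no tables of
small fields. The same congruence yields the second Hollmann--Xiang conjecture, also first
proved by Li, which reduces all Kloosterman polynomials to these four.
\end{abstract}

\maketitle

\section{Introduction}

Permutations of finite fields built from linearized polynomials and inversion give identities
between Kloosterman sums. Helleseth and Zinoviev \cite{HZ} and Hollmann and Xiang \cite{HX}
found such identities in characteristic two. Here we use the connection as an obstruction: the
identity attached to a permutation can hold modulo $32$ only for the known examples.

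Write $F=\F_{2^n}$, let $\Tr$ be the absolute trace, and let $\T_0,\T_1$ be its two fibers.
For integers $0\le c,d<2^n$ with binary digits $c_i,d_i$, set
\[
 L_c(t)=\sum_{i=0}^{n-1}c_it^{2^i},\qquad L_{c,d}(t)=L_c(t)+L_d(t^{-1}).
\]
Following \cite{HX}, we call $L_{c,d}$ a \emph{Kloosterman polynomial} on $F$ if $d$ has even
binary weight and $L_{c,d}$ is injective on $\T_1$. Conjectures~4.4 and~4.5 of \cite{HX}
describe these functions as follows.

\begin{conjecture}[Hollmann--Xiang]\label{conj:one}
The Kloosterman polynomials with $c=1$ are $L_{1,0}$, $L_{1,3}$, $L_{1,6}$ and $L_{1,10}$.
\end{conjecture}

\begin{conjecture}[Hollmann--Xiang]\label{conj:two}
For $n>3$, the part $L_c$ of a Kloosterman polynomial is injective on $\T_0$ and on $\T_1$.
\end{conjecture}

The three nontrivial examples come from \cite[Theorem~4.1]{HX}. Related identities and
permutation polynomials are studied in \cite{CHX,YDWP}. Using function fields, Bartoli, Li and
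Zhou \cite{BLZ} proved Conjecture~\ref{conj:one} when $n$ is large compared with the binary
length of $d$. Li \cite{Li} then proved both conjectures in full, by evaluating power sums on
$\T_1$ whose exponents have binary weight two, three and four. That proof rests on a case
analysis of binary carries. Its last stage expands products of $27$ and $81$ terms and needs
separate checks for $4\le n\le9$, and the second conjecture takes a further moment
computation. We give a simpler proof of both results.

\begin{theorem}[Classification]\label{thm:main}
For every $n\ge1$ and every integer $0\le u<2^n$ of even binary weight, the map $L_{1,u}$
permutes $\T_1$ if and only if $u\in\{0,3,6,10\}$.
\end{theorem}

\begin{theorem}[Reduction]\label{thm:general}
Let $n>3$ and let $L_{c,d}$ be a Kloosterman polynomial on $F$. Then $L_c$ is injective on
$\T_0$ and on $\T_1$, and $L_{c,d}=L_c\circ L_{1,e}$ for some $e\in\{0,3,6,10\}$.
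\end{theorem}

Both theorems come from the congruence
\[
 \tau(y)-\tau(x)\equiv4\Tr\bigl(x^3+x^5+xy+xy^2+xy^3+x^3y^2\bigr)\pmod 8,
\]
valid for $n\ge5$. Here $\tau$ is the $2$-adic lift of the trace, and $(x,y)$ runs over a
subspace of $F^2$ attached to the permutation. Its second and third differences take the place
of Li's quadratic and cubic moments. The congruence also has lower-order terms, which these
differences lose. They replace the whole last stage of Li's proof by two short arguments.

Several ingredients are borrowed. The relation between Kloosterman sums and the lifted trace
is due to G\"olo\u{g}lu, McGuire and Moloney \cite{GMM}; we prove the case we need directly.
Adjoint maps and Kloosterman sums modulo $16$ were applied to permutations
$L(x)+L'(x^{-1})$ of the whole field in \cite{GKKP,Kolsch}. From \cite{Li} we take the change
of variable defining $B$ below, the idea of combining the cubic identity with its image under
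inversion, the coefficient comparison in Lemma~\ref{lem:shape}, and, in
Section~\ref{sec:general}, the parity argument and the use of roots of unity. What is new is
the congruence and its use in Lemmas~\ref{lem:four} and~\ref{lem:complement}. We also carry
out the inversion step for arbitrary $c$, which makes Theorem~\ref{thm:general} a quick
consequence.

Section~\ref{sec:lift} computes Kloosterman sums modulo $32$, and Section~\ref{sec:congruence}
derives the congruence. Its differences are taken in Section~\ref{sec:algebra}.
Theorems~\ref{thm:main} and~\ref{thm:general} are proved in Sections~\ref{sec:classification}
and~\ref{sec:general}.

\section{The lifted trace and Kloosterman sums}\label{sec:lift}

Unless stated otherwise, $n\ge4$. Put
\[
 N=2^n-1,\qquad M=\begin{cases}4,&n=4,\\8,&n\ge5.\end{cases}
\]
Let $\mathcal O$ be the ring obtained from the $2$-adic integers $\mathbb Z_2$ by adjoining
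the $N$th roots of unity, and identify $\mathcal O/2\mathcal O$ with $F$. For $x\in F^*$, let
$\omega(x)$ be the $N$th root of unity that reduces to $x$, and put $\omega(0)=0$. The map
$\omega$ is multiplicative. The \emph{lifted trace}
\[
 \tau(x)=\sum_{i=0}^{n-1}\omega(x)^{2^i}\in\mathbb Z_2
\]
is the trace of $\omega(x)$ from $\mathcal O$ to $\mathbb Z_2$. It satisfies
\[
 \tau(x^2)=\tau(x),\qquad \tau(1)=n,\qquad \tau(x)\equiv\Tr(x)\pmod2.
\]
We regard $2\Tr$ and $4\Tr$ as additive maps to $\mathbb Z/4\mathbb Z$ and
$\mathbb Z/8\mathbb Z$, respectively. For a function $g$ on $F$, write
$\Delta_vg(x)=g(x+v)-g(x)$.

\begin{lemma}[Addition formula]\label{lem:addition}
For $x,y\in F$,
\begin{equation}\label{eq:add}
 \tau(x+y)\equiv\tau(x)+\tau(y)+6\tau(xy)+4\Tr(x^3y+xy^3)\pmod8.
\end{equation}
Hence, for $x_1,x_2,x_3\in F$ and at every point of $F$,
\begin{align}
 \Delta_{x_1}\Delta_{x_2}\tau&\equiv2\Tr(x_1x_2)\pmod4,\label{eq:d2}\\
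 \Delta_{x_1}\Delta_{x_2}\Delta_{x_3}\tau
 &\equiv4\Tr\bigl(x_1x_2x_3(x_1+x_2+x_3)\bigr)\pmod8.\label{eq:d3}
\end{align}
\end{lemma}

\begin{proof}
The elements $\omega(x+y)$ and $\omega(x)+\omega(y)$ agree modulo $2$, so their fourth powers
agree modulo $8$. Expanding and taking traces gives \eqref{eq:add}. Thus
\[
 \Delta_{x_1}\tau(x)\equiv\tau(x_1)+6\tau(x_1x)+4\Tr(x_1x^3+x_1^3x)\pmod8.
\]
Modulo $4$ this is $\tau(x_1)+2\Tr(x_1x)$, which gives \eqref{eq:d2}. Now apply
$\Delta_{x_2}\Delta_{x_3}$ modulo $8$. The middle term gives $4\Tr(x_1^2x_2x_3)$ by
\eqref{eq:d2}, and the last gives $4\Tr(x_1(x_2^2x_3+x_2x_3^2))$.
\end{proof}

Put $\chi(x)=(-1)^{\Tr(x)}$ and
\[
 K(x,z)=\sum_{t\in F^*}\chi(xt+zt^{-1}).
\]
The next lemma is a form of the congruences in \cite{GMM}.

\begin{lemma}[Kloosterman sums modulo $32$]\label{lem:kloosterman}
If $(x,z)\ne(0,0)$, then
\[
 K(x,z)\equiv-5^{\tau(xz)}\pmod{4M}.
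\]
In particular, $K(x,z)$ determines $\tau(xz)$ modulo $M$.
\end{lemma}

\begin{proof}
If $xz=0$, both sides are $-1$, so let $xz\ne0$. Fourier inversion on $F^*$ gives
\[
 \chi(t)=\sum_{e=0}^{N-1}g_e\omega(t)^e,\qquad
 g_e=\frac1N\sum_{t\in F^*}\chi(t)\omega(t)^{-e}\in\mathcal O,
\]
and orthogonality gives $K(x,z)=N\sum_eg_e^2\omega(xz)^e$.

Let $\sigma(t)=\sum_{0\le i<k<n}\omega(t)^{2^i+2^k}$, so that $\tau^2=\tau+2\sigma$. Since
$(-1)^m\equiv1-2m^2\pmod8$ for every $m$, we have
\[
 \chi\equiv1-2\tau^2=1-2\tau-4\sigma\pmod8.
\]
Therefore $g_e\equiv-2,4,0\pmod8$ according as $e$ has binary weight one, two, or at least
three. In these cases $g_e^2\equiv4,16,0\pmod{32}$. Also $g_0=-1/N$ and
$N\equiv-1\pmod{4M}$. With $m=\tau(xz)$ we have $\sigma(xz)=\binom m2$, and so
\[
 -K(x,z)\equiv1+4m+16\binom m2\equiv(1+4)^m\pmod{4M}.
\]
The last assertion holds because $5$ has order $M$ modulo $4M$.
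\end{proof}

\section{The basic congruence}\label{sec:congruence}

For $P=\sum_iP_iZ^i$ in $\R=\F_2[Z]/(Z^n-1)$, write $L_P(x)=\sum_iP_ix^{2^i}$ and
$\overline P=P(Z^{-1})$. Then $L_{PQ}=L_P\circ L_Q$, the map $L_P$ vanishes on $F$ only if
$P=0$, and
\[
 \Tr(xL_P(y))=\Tr(L_{\overline P}(x)y),\qquad \Tr(L_P(y))=P(1)\Tr(y).
\]
Put $J=1+Z+\dots+Z^{n-1}$, so that $L_J=\Tr$. The annihilator of $1+Z$ in $\R$ is $\{0,J\}$,
and $L_{1+Z}(F)=\T_0$.

In this section and the next, we assume that
\begin{equation}\label{eq:f}
 f(t)=L_C(t)+L_D(t^{-1})\ \text{ permutes }\T_1,\qquad C(1)=1,\quad D(1)=0,
\end{equation}
and we put
\[
 A=\overline C,\qquad B=\overline C+Z\overline D.
\]

\begin{proposition}[Basic congruence]\label{prop:basic}
The elements $A,B$ generate the unit ideal of $\R$. For every $a\in F$, the pair
$x=L_A(a)$, $y=L_B(a)$ satisfies
\begin{equation}\label{eq:basic}
 \tau(y)-\tau(x)\equiv4H(x,y)\pmod M,
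\end{equation}
where
\[
 H(x,y)=\Tr\bigl(x^3+x^5+xy+xy^2+xy^3+x^3y^2\bigr).
\]
\end{proposition}

\begin{proof}
Let $z=L_{\overline D}(a)$, so that $z^2=x+y$ and $\Tr(af(t))=\Tr(xt+zt^{-1})$. If
$a\in\F_2$, then $(x,z)=(a,0)$. If $a\notin\F_2$, then $\sum_{t\in\T_1}\chi(at)=0$, and
\eqref{eq:f} gives
\begin{equation}\label{eq:KK}
 0=2\sum_{t\in\T_1}\chi(af(t))
  =\sum_{t\in F^*}(1-\chi(t))\chi(xt+zt^{-1})=K(x,z)-K(x+1,z).
\end{equation}
As $K(0,0)\ne K(1,0)$, we see that $x=y=0$ only for $a=0$. If $A$, $B$ and $Z^n-1$ had a
nonconstant common divisor $G$, then $L_A$ and $L_B$ would both kill the nonzero image of
$L_{(Z^n-1)/G}$. This proves the first assertion.

Next, $\tau(xz+z)\equiv\tau(xz)\pmod M$. This is trivial for $z=0$, and otherwise follows
from \eqref{eq:KK} and Lemma~\ref{lem:kloosterman}. By \eqref{eq:add}, it says that
\[
 \tau(z^2)+6\tau(xz^2)+4\Tr\bigl((x^3+x)z^4\bigr)\equiv0\pmod M.
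\]
Substitute $z^2=x+y$ and use \eqref{eq:add} again. Modulo $8$, the three terms are
\begin{align*}
 \tau(x+y)&\equiv\tau(x)+\tau(y)+6\tau(xy)+4\Tr(x^3y+xy^3),\\
 6\tau(x^2+xy)&\equiv6\tau(x)+6\tau(xy)+4\Tr(x^3y),\\
 4\Tr\bigl((x^3+x)(x^2+y^2)\bigr)&\equiv4\Tr(x^3+x^5+xy^2+x^3y^2).
\end{align*}
Their sum is $\tau(y)-\tau(x)-4H(x,y)$ modulo $8$.
\end{proof}

\section{The group-algebra identity}\label{sec:algebra}

We record trilinear forms in the ring
\[
 \mathcal S=\F_2[p,q,r]/(p^n-1,\ q^n-1,\ pqr-1),
\]
which has the basis $p^iq^j$, $0\le i,j<n$. For $P\in\R$, abbreviate $P(p)$ to $P_p$, and
likewise for $q$ and $r$. The rule
\begin{equation}\label{eq:symbol}
 P_pQ_qR_r\longmapsto\Tr\bigl(L_P(a_1)L_Q(a_2)L_R(a_3)\bigr)
\end{equation}
defines a linear map from $\mathcal S$ to the trilinear forms on $F$; the relation $pqr=1$
expresses $\Tr(x^2)=\Tr(x)$. This map is injective. Indeed, if $\sum c_{ij}p^iq^j$ is in its
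kernel, then $\sum c_{ij}a_1^{2^i}a_2^{2^j}$ vanishes on $F^2$. This polynomial has degree
less than $2^n$ in each variable, so all $c_{ij}$ are zero.

\begin{proposition}[Product identity]\label{prop:product}
Let $n\ge5$. There is a unit $U\in\R$ with
\begin{equation}\label{eq:U}
 \overline A=UB,\qquad\overline B=UA,
\end{equation}
and in $\mathcal S$ we have
\begin{equation}\label{eq:product}
 (1+p)(1+q)(1+r)\,(A_pA_qA_r+B_pB_qB_r)=0.
\end{equation}
\end{proposition}

\begin{proof}
View \eqref{eq:basic} as an identity in $a$. For $a_1,a_2,a_3\in F$, put $x_i=L_A(a_i)$ and
$y_i=L_B(a_i)$.

Applying $\Delta_{a_1}\Delta_{a_2}$ modulo $4$ gives $\Tr(x_1x_2)=\Tr(y_1y_2)$ by
\eqref{eq:d2}, that is, $A\overline A=B\overline B$. Choose $P,Q\in\R$ with $PA+QB=1$. Then
$U=P\overline B+Q\overline A$ satisfies \eqref{eq:U}. It divides both $\overline A$ and
$\overline B$, so it is a unit.

Now apply $\Delta_{a_1}\Delta_{a_2}\Delta_{a_3}$ modulo $8$. The first four monomials of $H$
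are products of two additive functions of $a$, and they disappear. The last two,
$x\cdot y\cdot y^2$ and $y^2\cdot x\cdot x^2$, are products of three. By \eqref{eq:d3},
\[
 \Tr\bigl(x_1x_2x_3(x_1+x_2+x_3)+y_1y_2y_3(y_1+y_2+y_3)\bigr)
 =\sum\Tr\bigl(x_iy_jy_k^2+y_i^2x_jx_k^2\bigr),
\]
where $(i,j,k)$ runs over the six orderings of $1,2,3$. Translate this by \eqref{eq:symbol},
using $p(q+r)=q^{-1}+r^{-1}$. We obtain
\begin{equation}\label{eq:cubic}
\begin{split}
 &(p+q+r)(A_pA_qA_r+B_pB_qB_r)\\
 &\qquad=\sum_{\mathrm{cyc}}\bigl((q+r)A_pB_qB_r+(q^{-1}+r^{-1})B_pA_qA_r\bigr),
\end{split}
\end{equation}
the sum being over the three cyclic shifts of $(p,q,r)$.

Apply the automorphism of $\mathcal S$ that inverts $p,q,r$. By \eqref{eq:U}, it interchanges
$A$ and $B$ in every term, up to the common unit $U_pU_qU_r$, which we cancel. The result is
\eqref{eq:cubic} again, with $p^{-1}+q^{-1}+r^{-1}$ in place of the factor $p+q+r$. Adding
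the two identities gives \eqref{eq:product}, since $pqr=1$ implies
\[
 p+q+r+p^{-1}+q^{-1}+r^{-1}=(1+p)(1+q)(1+r).\qedhere
\]
\end{proof}

\section{Proof of the classification}\label{sec:classification}

\subsection{The four permutations}

The sufficiency in Theorem~\ref{thm:main} is due to Hollmann and Xiang
\cite[Theorem~4.1]{HX}. We include a proof for completeness; a similar trace computation
appears in \cite{LiHZ}.

\begin{lemma}[Sufficiency]\label{lem:sufficiency}
Let $n\ge1$ and $u\in\{0,3,6,10\}$ with $u<2^n$. Then $L_{1,u}$ permutes $\T_1$.
\end{lemma}

\begin{proof}
The map sends $\T_1$ into itself, and it is the identity for $u=0$. Let $u=3,6$ or $10$, and
suppose that distinct $s,t\in\T_1$ have the same image. Put $v=s+t$ and $w=s^{-1}+t^{-1}$.
Then $0\ne v=L_u(w)=g^2+g$, where $g=w+1$, $w^2$ or $w^2+w^4$, respectively. The element
$\lambda=t/v$ satisfies $\lambda^2+\lambda=1/(vw)$, so
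\[
 \Tr(t)=\Tr\bigl(\lambda(g^2+g)\bigr)=\Tr\bigl(g^2(\lambda+\lambda^2)\bigr)
 =\Tr\Bigl(\frac{g}{w(g+1)}\Bigr).
\]
The last fraction equals $\rho^2+\rho$ with $\rho=1/w$, $1/(w+1)$ or $w/(w^2+w+1)$,
respectively. Hence $\Tr(t)=0$, a contradiction.
\end{proof}

\subsection{Reduction to a Frobenius map}

For the necessity, let $n\ge4$ and suppose that $L_{1,u}$ permutes $\T_1$. Then \eqref{eq:f}
holds with $C=1$ and $D=\sum u_iZ^i$, so
\[
 A=1,\qquad B=1+Z\overline D,\qquad B(1)=1.
\]
The equation $B=Z^j$ is equivalent to $D=Z+Z^{1-j}$. Thus $u=0,3,6,10$ correspond to
\begin{equation}\label{eq:goal}
 B=Z^j,\qquad j=0,\,1,\,-1,\,-2,
\end{equation}
and we must show that $B$ is one of these.

\begin{lemma}[Shape of $B$]\label{lem:shape}
For some $j$, either $B=Z^j$, or $n$ is even and $B=Z^j+J$.
\end{lemma}

\begin{proof}
For $n=4$ this holds because $B$ has weight one or three. Let $n\ge5$, and put
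$E=(1+Z)B=\sum e_iZ^i$, with indices modulo $n$. By \eqref{eq:U} we have $B\overline B=1$,
so $B(pq)B(r)=1$. Multiplying \eqref{eq:product} by $pqB(pq)$ gives
\[
 (1+pq)E(p)E(q)=(1+p)(1+q)E(pq).
\]
The right side involves $p^iq^k$ only for $k-i\in\{0,\pm1\}$. For all other pairs $i,k$ we
therefore have $e_ie_k=e_{i-1}e_{k-1}$. If $e_i=e_k=1$ for such a pair, iteration gives
$E=J$. Then $(1+Z^2)B=0$, which is impossible since $B$ is a unit.

So any two elements of the support of $E$ are adjacent, and there are at most two of them. As
$E$ is nonzero and has even weight, $E=(1+Z)Z^j$ for some $j$. Hence $B+Z^j\in\{0,J\}$. In the
second case, $B(1)=1$ forces $n$ to be even.
\end{proof}

\subsection{The congruence on the trace-zero fiber}

\begin{lemma}[Four exponents]\label{lem:four}
In both cases of Lemma~\ref{lem:shape}, $j\equiv0,1,-1$ or $-2\pmod n$.
\end{lemma}

\begin{proof}
Otherwise we may take $2\le j\le n-3$, so that $n\ge5$ and $M=8$. For $x\in\T_0$ we have
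$L_B(x)=x^{2^j}$, and the left side of \eqref{eq:basic} is zero. Thus $h(x)=H(x,x^{2^j})$
vanishes on $\T_0$, which means that $h(x)=h(x)\Tr(x)$ on $F$. Write
$h(x)=\sum_{e=1}^{N}h_ex^e$ modulo $x^{2^n}-x$. Comparing coefficients of $x$ gives
\begin{equation}\label{eq:coefficient}
 h_1=\sum_{i=0}^{n-1}h_{2^n-2^i}.
\end{equation}
The six monomials in $H(x,x^{2^j})$ have exponents with binary supports
\[
 \{0,1\},\quad\{0,2\},\quad\{0,j\},\quad\{0,j+1\},\quad\{0,j,j+1\},\quad\{0,1,j+1\},
\]
and the trace shifts these supports cyclically. None is a singleton, so $h_1=0$. The support
of $2^n-2^i$ is the interval $\{i,\dots,n-1\}$. Since $2\le j\le n-3$, only the first of the
six sets is a cyclic interval. Hence only $\Tr(x^3)$ contributes to the right side of
\eqref{eq:coefficient}, and it does so once, for $i=n-2$. This gives $0=1$.
\end{proof}

\subsection{The congruence on the trace-one fiber}

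\begin{lemma}[No trace term]\label{lem:complement}
The case $B=Z^j+J$ does not occur.
\end{lemma}

\begin{proof}
Suppose that it does. Let $x\in\T_1$ and $y=x^{2^j}$. Since $L_B(x)=y+1$, the pair $(x,y+1)$
satisfies \eqref{eq:basic}. So does $(x,y)$, because $Z^j$ also comes from a permutation, by
Lemmas~\ref{lem:four} and~\ref{lem:sufficiency}. By \eqref{eq:add} and direct expansion,
\begin{align*}
 \tau(y+1)-\tau(y)&\equiv n+6\tau(x)+4\Tr(x^3+x)\pmod8,\\
 H(x,y+1)-H(x,y)&=\Tr(x^3+x+xy+xy^2).
\end{align*}
Subtracting the two instances of \eqref{eq:basic} therefore gives
\begin{equation}\label{eq:fiber}
 n+6\tau(x)\equiv4\Tr\bigl(x^{1+2^j}+x^{1+2^{j+1}}\bigr)\pmod M\qquad(x\in\T_1).
\end{equation}
Modulo $4$ this says that $n\equiv2$, so $n\ge6$ and $M=8$.

Apply $\Delta_v\Delta_w$ to \eqref{eq:fiber}, where $v,w\in\T_0$. By \eqref{eq:d2},
\[
 \Tr(vL_W(w))=0,\qquad\text{where}\quad W=1+Z^j+Z^{-j}+Z^{j+1}+Z^{-j-1}.
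\]
Since $\T_0=L_{1+Z}(F)$, we get $(1+Z)^2W=0$, and so $(1+Z)W\in\{0,J\}$. But $(1+Z)W$ equals
$Z^{-1}+Z^2$ for $j=0,-1$, and $Z^{-2}+Z^3$ for $j=1,-2$. As $n$ is even, both have weight
two, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is Lemma~\ref{lem:sufficiency}. For $n\ge4$,
Lemmas~\ref{lem:shape}--\ref{lem:complement} give \eqref{eq:goal}, and hence the necessity.
For $n\le3$ the only value to exclude is $u=5$, with $n=3$. A root $t$ of $t^3+t^2+1$ has
$\Tr(t)=1$ and $\Tr(t^{-1})=0$. Hence $L_{1,5}(t)=t+t^{-2}=1=L_{1,5}(1)$, and $L_{1,5}$ is not
injective on $\T_1$.
\end{proof}

\section{General Kloosterman polynomials}\label{sec:general}

\begin{lemma}[Invertibility]\label{lem:unit}
Under the assumption \eqref{eq:f}, $C$ is a unit of $\R$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of $n$th roots of unity in $\overline{\F}_2$ at which
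$A=\overline C$ vanishes. We must show that $\Omega$ is empty. We know that $1\notin\Omega$,
which settles the case $n=4$.

Let $n\ge5$. By Proposition~\ref{prop:basic}, $B$ has no zero in $\Omega$. By \eqref{eq:U},
an $n$th root of unity $z$ lies in $\Omega$ if and only if $B(z^{-1})=0$. Take $p,q\in\Omega$,
possibly equal, and put $r=(pq)^{-1}$. Then $p,q\ne1$, and also $r\ne1$, because
$B(p^{-1})=0\ne B(q)$. Evaluating \eqref{eq:product} at $(p,q,r)$ now gives $B(r)=0$, that
is, $pq\in\Omega$. So $\Omega$ is closed under multiplication, and any $z\in\Omega$ would give
$1=z^n\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $C=\sum c_iZ^i$ and $D=\sum d_iZ^i$. The map $L_{c,d}$ is a bijection from $\T_1$ onto
$\T_{C(1)}$. If $C(1)=1$, put $C'=C$. If $C(1)=0$, then $L_{c,d}$ has exactly one zero in
$\T_1$. Since $L_{c,d}$ commutes with squaring, this zero lies in $\F_2$. Thus $\Tr(1)=1$ and
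$n$ is odd, and we put $C'=C+J$.

In both cases $C'(1)=1$, and $L_{C'}$ differs from $L_C$ by a constant on each trace fiber.
Hence $(C',D)$ satisfies \eqref{eq:f}, and $C'$ is a unit by Lemma~\ref{lem:unit}. It follows
that $L_c$ is injective on each fiber.

Write $D=C'E$, so that $E(1)=0$. The map $t\mapsto t+L_E(t^{-1})$ is injective on $\T_1$,
because its composite with $L_{C'}$ is. By Theorem~\ref{thm:main}, it equals $L_{1,e}$ for
some $e\in\{0,3,6,10\}$. Finally, $JE=E(1)J=0$, so $D=CE$ and $L_{c,d}=L_c\circ L_{1,e}$.
\end{proof}

Conversely, if $L_c$ is injective on $\T_1$ and $e\in\{0,3,6,10\}$, then $L_c\circ L_{1,e}$
is a Kloosterman polynomial by Lemma~\ref{lem:sufficiency}. Theorem~\ref{thm:general}
therefore lists all Kloosterman polynomials for $n>3$.

\section{Concluding remarks}

The basic congruence explains why a quartic moment is needed in \cite{Li} and not here. Take
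$n=2j+1\ge5$ and $B=Z^j$, which is the family that survives the cubic moment there. The last
four terms of $H(x,x^{2^j})$ cancel in pairs, leaving $\Tr(x^3+x^5)$. The third differences
of this function vanish, so \eqref{eq:cubic} holds. The function itself does not vanish on
$\T_0$, and Lemma~\ref{lem:four} excludes this family together with all the other exponents.

\end{document}
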